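\documentclass[12pt]{article}
\usepackage{amssymb,amsmath}
\usepackage[margin=2.7cm]{geometry}

\DeclareMathOperator{\aut}{Aut}
\DeclareMathOperator{\alt}{Alt}
\DeclareMathOperator{\cyc}{Cyc}
\DeclareMathOperator{\gwr}{Gwr}
\DeclareMathOperator{\hol}{Hol}
\DeclareMathOperator{\sym}{Sym}
\DeclareMathOperator{\soc}{soc}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ini}{in}
\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\Fp{{\mathbb F}_p}
\def\F{{\mathbf F}}
\def\A{{\cal A}}
\def\I{{\cal I}}
\def\LL{{\cal L}}
\def\HH{{\cal H}}
\def\SS{{\cal S}}
\def\T{{\cal T}}
\def\kk{{\mathfrak k}}
\def\wh{\widehat}
\def\ov{\overline}
\def\twoe{\approx_2}
\def\proof{\noindent{\bf Proof}.\ }
\def\bull{\hfill\vrule height .9ex width .8ex depth -.1ex\medskip}
\def\tm#1{\item[{\rm (#1)}]}
\makeatletter
\renewcommand{\subsection}{\@startsection{subsection}{2}{0mm}{-3mm}{-2mm}{\bf\normalsize}}
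\makeatother
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title{Schurity of S-rings over an elementary abelian group and\\
$2$-closed groups with a regular abelian $p$-subgroup}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The schurity problem is solved for S-rings over an elementary abelian $p$-group $G$ of any fixed rank and all sufficiently large primes~$p$: such an S-ring is schurian if and only if it is cyclotomic. Thus every permutation group containing $G$ as a regular subgroup is $2$-equivalent to an affine group. The proof uses a structure theorem that holds for every abelian $p$-group $G$ with $p\ge 5$. It says that a $2$-closed group containing $G$ as a regular subgroup is generated, up to $2$-equivalence, by explicit generalized wreath products and by subgroups in which $G$ is subnormal. The first result needs a restriction on~$p$: non-cyclotomic schurian S-rings exist in rank $O(\log p)$.
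\end{abstract}

\section{Introduction}\label{s1}

The schurity problem asks which S-rings over a finite group $G$ come from permutation groups containing the regular representation of~$G$ (the definitions are recalled in Section~\ref{s2}). It dates from Wielandt's discovery that some S-rings over an elementary abelian group of order $p^2$, $p\ge 5$, do not~\cite{W64}. For cyclic groups the problem is now well understood. Starting from the description of their S-rings by Leung and Man~\cite{LM}, Evdokimov and Ponomarenko introduced the generalized wreath product of permutation groups and found a schurity criterion for generalized wreath products~\cite{EP12}. This led to a general criterion in the cyclic case~\cite{EP16} and to the list of cyclic groups all of whose S-rings are schurian~\cite{EKP13}. The corresponding list of abelian groups was recently completed by Ryabov~\cite{EKP16,Ry}.\medskip

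These lists do not tell which S-rings are schurian over the remaining groups, among which are all non-cyclic elementary abelian $p$-groups with $p\ge 5$. For such groups of rank~$2$ the answer can be read off from~\cite{W69,DW}, and for rank~$3$ from~\cite{DK} (see also \cite{HM,SW}). We know of no answer for any rank $n\ge 4$. The purpose of this paper is to give one for every rank, with finitely many primes excluded in each. The obvious examples of schurian S-rings are the {\it cyclotomic} ones, whose basic sets are the orbits of a subgroup of $\aut(G)$. It turns out that there are no others.

\begin{theorem}\label{main}
For every positive integer $n$ there is a number $p_0(n)$ with the following property. Let $G$ be an elementary abelian $p$-group of rank at most~$n$, where $p\ge p_0(n)$. Then an S-ring over $G$ is schurian if and only if it is cyclotomic.
\end{theorem}

Equivalently, every permutation group containing $G$ as a regular subgroup has the same orbits on pairs as a subgroup of the holomorph of~$G$. To decide whether an S-ring is schurian, it is therefore enough to check whether the linear maps that preserve all its basic sets are transitive on each of them.\medskip

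A direct induction on the rank does not work, because an automorphism of a quotient S-ring need not lift. This is the phenomenon behind the non-schurian generalized wreath products of~\cite{EP12}. Our proof has two independent parts. The first one needs no restriction on the rank or the exponent. For subgroups $U$ and $L$ of an abelian group~$G$, denote by $\gwr(U,L)$ the group of all permutations of $G$ that fix each point outside $U+L$ and act on each $U$-coset inside $U+L$ as the translation by an element of~$L$. It is a special case of the construction in \cite[Subsection~6.3]{EP12}. Whether it consists of automorphisms of a given S-ring is seen directly from the basic sets (Lemma~\ref{gwr}). Below $\wh G$ is the group of translations of~$G$.

\begin{theorem}\label{local}
Let $G$ be an abelian $p$-group, $p\ge 5$, and let $\Gamma$ be a $2$-closed group with $\wh G\le\Gamma\le\sym(G)$. Then $\Gamma$ is $2$-equivalent to the group generated by
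\begin{enumerate}
\tm{a} the groups $\gwr(U,L)$ that are contained in $\Gamma$, and
\tm{b} the subgroups of $\Gamma$ that contain $\wh G$ as a subnormal subgroup.
\end{enumerate}
\end{theorem}

This reduces the schurity problem over such a group $G$ to normalizers of $p$-groups containing~$\wh G$. It plays the role that the resolution of singularities \cite[Section~8]{EP12} plays for cyclic groups. The proof (Sections~\ref{s3} and~\ref{s4}) depends on the classification of finite simple groups through a theorem of Li~\cite{Li}.\medskip

In the second part (Sections~\ref{s5} and~\ref{s6}) we show that under the hypothesis of Theorem~\ref{main} one can replace ``subnormal'' by ``normal''. For this purpose automorphisms are lifted to integer-valued polynomial maps of a $p$-adic space, where they can be differentiated. The passage to characteristic~$0$ uses ultraproducts in the manner of Ax and Kochen~\cite{AK}, and the Lie algebra that appears is a Cartan prolongation. In rank at most~$5$, the statement on normalizers proved there (Theorem~\ref{pgroups}(2)) follows from the conjugacy theorems of Hirasaka and Muzychuk~\cite{HM} and of Feng and Kov\'acs~\cite{FK}.\medskip

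Three consequences of Theorem~\ref{main} are derived in Section~\ref{s7}. The first turns the criterion of \cite[Theorem~1.2]{EP12} into a statement about linear groups.

\begin{corollary}\label{c1}
Let $G$ be as in Theorem~\ref{main}, and let $\A=\A_U\wr_{U/L}\A_{G/L}$ be a generalized wreath product over~$G$. Then $\A$ is schurian if and only if $\A_U=\cyc(K_1,U)$ and $\A_{G/L}=\cyc(K_0,G/L)$ for some groups $K_1\le\aut(U)$ and $K_0\le\aut(G/L)$ that induce the same group on~$U/L$.
\end{corollary}

\begin{corollary}\label{c2}
Let $G$ be an abelian group each Sylow subgroup of which is as in Theorem~\ref{main}. An S-ring $\A$ over $G$ is cyclotomic if and only if it is schurian and all Sylow subgroups of $G$ are $\A$-subgroups.
\end{corollary}

\begin{corollary}\label{c3}
Let $G$ be as in Theorem~\ref{main}. Then there are at most $p^{2n^4}$ schurian S-rings over~$G$. In particular, at most $p^{2n^4}$ groups occur as automorphism groups of Cayley digraphs over~$G$.
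\end{corollary}

In contrast, already in rank~$2$ every partition of the $p+1$ subgroups of order~$p$ defines an S-ring (see~\cite{W64,HHP}).\medskip

Our argument gives no explicit value of $p_0(n)$. The next theorem, proved in Section~\ref{s8}, shows that this function must grow at least exponentially.

\begin{theorem}\label{example}
For every prime $p$ and every $n\ge 8\log_2p+6$ there is a non-cyclotomic schurian S-ring over the elementary abelian group of order~$p^n$.
\end{theorem}

\noindent{\bf Notation.}
The group $G$ is always finite and abelian, and is written additively. Maps are composed from right to left.\smallskip

The translation by $a\in G$ is denoted by $\tau_a$. For $H\le G$ we set $\wh H=\{\tau_a:\ a\in H\}$. The holomorph of $G$ is $\hol(G)=\wh G\aut(G)$.\smallskip

Two permutation groups are $2$-equivalent, written $\Delta\twoe\Delta'$, if they have the same orbits on ordered pairs. The largest group $2$-equivalent to $\Delta$ is its $2$-closure $\Delta^{(2)}$.\smallskip

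If $L\le U$ are subgroups of $G$ that are blocks of $\Delta$, then $\Delta^{U/L}$ is the group induced on $U/L$ by the setwise stabilizer of $U$ in~$\Delta$.\smallskip

The socle and the largest normal $p$-subgroup of $\Delta$ are $\soc(\Delta)$ and $O_p(\Delta)$.\smallskip

By $\Fp$, $\Z_p$ and $\Q_p$ we denote the field of order~$p$, the $p$-adic integers and the $p$-adic numbers.

\section{S-rings and overgroups}\label{s2}

\subsection{Basic facts.}
An {\it S-ring} $\A$ over $G$ is a subring of the integral group ring spanned by the sums over the classes of a partition of~$G$ that contains $\{0\}$ and is closed under negation. The classes are the {\it basic sets}, and a subgroup that is a union of basic sets is an {\it $\A$-subgroup}. The group $\aut(\A)$ consists of all permutations $\gamma$ of $G$ such that $\gamma(x)-\gamma(y)$ and $x-y$ always lie in the same basic set.

We call $\Delta$ an {\it overgroup} on $G$ if $\wh G\le\Delta\le\sym(G)$. The orbits of the stabilizer of~$0$ in $\Delta$ are the basic sets of an S-ring with automorphism group $\Delta^{(2)}$; we call them the basic sets of~$\Delta$. The S-rings obtained in this way are the {\it schurian} ones. For $\Delta=\wh GK$ with $K\le\aut(G)$ we get the cyclotomic S-ring $\cyc(K,G)$.

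The following facts can be found in \cite[Chapter~IV]{W64}. The blocks of $\Delta$ containing~$0$ are exactly the subgroups that are unions of basic sets; the word {\it block} will always mean such a subgroup. The orbits of a normal subgroup of $\Delta$ are the cosets of a block. For a basic set~$B$, the group $\{a\in G:\ a+B=B\}$ is a block. The basic sets of $\Delta^{U/L}$ are the images of the basic sets of $\Delta$ contained in~$U$.

Let $\Sigma$ be the group of all maps $x\mapsto sx$ with $s$ coprime to~$|G|$. An overgroup normalized by $\Sigma$ is said to be {\it stable}. By Schur's theorem on multipliers \cite[Theorem~23.9]{W64}, $\Sigma$ permutes the basic sets of any S-ring over~$G$. Hence every $2$-closed overgroup is stable.

\subsection{The groups $\gwr(U,L)$.}
We need only their orbits on pairs.

\begin{lemma}\label{gwr}
The basic sets of $\langle\wh G,\gwr(U,L)\rangle$ are the singletons $\{u\}$ with $u\in U$, and the sets $(a+L)\setminus U$ with $a\notin U$. If $G$ is elementary abelian, then they are the orbits of a subgroup of $\aut(G)$.
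\end{lemma}

\proof An element $\gamma\in\gwr(U,L)$ permutes the $U$-cosets and acts on each as a translation by an element of~$L$. So $\gamma(x)-\gamma(y)$ and $x-y$ lie in the same listed set. Conversely, let $a,a'\notin U$ and $l=a'-a\in L$. Consider the permutation that translates $a+U$ by~$l$, translates $a'+U$ by $-l$ if this is a different coset, and fixes all other points. It lies in $\tau_a\gwr(U,L)\tau_{-a}$, fixes $0$ and takes $a$ to~$a'$.

If $G$ is elementary abelian, choose a linear form $\lambda$ that vanishes on $U$ and has $\lambda(a)=1$, $\lambda(a')\ne0$. The linear map $x\mapsto x+\lambda(x)l$ is invertible, preserves each listed set, and takes $a$ to~$a'$.\bull

\section{Stable overgroups}\label{s3}

In this section and the next, $G$ is an abelian $p$-group with $p\ge5$. The letter $\Sigma$ is also used for the group induced by $\Sigma$ on any section of~$G$. Note that $[\wh G,\Sigma]=\wh G$, and that $\Delta^{U/L}$ is stable whenever $\Delta$ is.

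\subsection{Local overgroups.}
We call an overgroup $\Delta$ {\it local} if $\wh G$ is subnormal in it, or equivalently if $\wh G\le O_p(\Delta)$.

\begin{lemma}\label{comm}
If $\Delta$ is a stable local overgroup, then $[\Delta,\Sigma]$ is a $p$-group.
\end{lemma}

\proof We use induction on $|G|$. The center of $O_p(\Delta)$ centralizes $\wh G$ and so lies in~$\wh G$. Its elements of order dividing $p$ form a normal subgroup $\wh S\ne1$ of $\Delta\Sigma$. Since $\Sigma$ acts on $S$ by scalars, $[\Delta,\Sigma]$ centralizes~$\wh S$. Therefore the elements of $[\Delta,\Sigma]$ that fix all $S$-cosets act on each of them as translations, and form a $p$-group. By induction $[\Delta,\Sigma]$ induces a $p$-group on~$G/S$.\bull

\begin{lemma}\label{central}
Let $\Delta$ be a stable overgroup, and let $Y_2\le Y_1\le\Delta$ be normal subgroups of $\Delta\Sigma$ with $O_p(Y_1/Y_2)=1$. If $\wh G$ centralizes $Y_1/Y_2$, then so does~$\Sigma$.
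\end{lemma}

\proof The group $M=Y_2\wh G$ is normal in $N=Y_1\wh G$. Since $(Y_1\cap M)/Y_2$ is a normal $p$-subgroup of $Y_1/Y_2$, we can identify $Y_1/Y_2$ with $N/M$. Let $P$ be maximal among the $\Sigma$-invariant $p$-subgroups of $M$ that contain~$\wh G$. By Lemma~\ref{comm} and maximality, $[N_M(P),\Sigma]\le P$. So every group between $P$ and $N_M(P)$ is $\Sigma$-invariant. It follows that $P$ is a Sylow subgroup of $N_M(P)$, and hence of~$M$. By the Frattini argument $N=M\,N_N(P)$. Again by Lemma~\ref{comm}, the image of $[N_N(P),\Sigma]$ in $N/M$ is a normal $p$-subgroup. Thus it is trivial.\bull

\subsection{Primitive overgroups.}
Let $D$ be a primitive group containing a regular abelian subgroup $R$ of odd order. By \cite[Theorem~1.1]{Li}, either $\soc(D)$ is regular and elementary abelian, or the following holds. The group $D$ preserves a decomposition of the set into a product of $l\ge1$ factors of size~$m$. Its socle is $T^l$ acting coordinatewise, and $R=R_1\times\dots\times R_l$ with $R_i$ regular on the $i$th factor. Moreover, either $T=\alt(m)$ with $m\ge5$, or $R_i$ is cyclic and $(T,m)$ is one of
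$$
(\PSL_2(11),11),\quad (M_{11},11),\quad (M_{23},23),\quad \bigl(\PSL_d(q),\tfrac{q^d-1}{q-1}\bigr).
$$
In the last case $R_i$ is a Singer cycle unless $m=9$. In all cases $\soc(D)$ is the unique minimal normal subgroup of~$D$.

\begin{lemma}\label{prim}
Let $D$ be a stable primitive overgroup on $G$. Then either $\soc(D)=\wh G$, or $G=S_1\oplus\dots\oplus S_l$ and $\soc(D)=\prod_i\alt(S_i)$, with each factor simple and normalized by~$\Sigma$. In both cases $\wh G\le\soc(D)$, and $\Sigma$ centralizes $D/\soc(D)$.
\end{lemma}

\proof Let $\sigma\in\Sigma$ have order $p-1$. It is the multiplication by a primitive root $s$ modulo~$p$.

Suppose first that $V=\soc(D)$ is elementary abelian. The $p$-group $V\wh G$ has a chain of blocks with factors of order~$p$. On each factor $V$ and $\wh G$ induce the same group. So $\sigma$ acts as the multiplication by $s$ on each factor of the corresponding chain in~$V$. As its order is coprime to~$p$, it acts on $V$ as the scalar~$s$. Since $D/V$ embeds in $\aut(V)$, we get $\wh G=[\wh G,\sigma]\le V$. Thus $V=\wh G$, and $\Sigma$ centralizes $D/V$.

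In the other case $R_i=\wh S_i$, where $S_i$ is the orbit of $0$ under the $i$th copy of~$T$. Since $S_i$ is $\Sigma$-invariant, $\Sigma$ normalizes this copy. The three groups of degrees $11$ and $23$ are self-normalizing in $\sym(m)$ and consist of even permutations, while $\sigma$ is odd; so they do not occur. Let $T=\PSL_d(q)$, where $q$ is the $f$th power of a prime. The normalizer of a Singer cycle in $N_{\sym(m)}(T)=\mathrm{P\Gamma L}_d(q)$ has order $mdf$. Hence $4m/5\le|\aut(S_i)|\le df$, which forces $d=2$, $q=4$ and $T=\alt(5)$.

Thus $T=\alt(m)$, and $\wh G\le\soc(D)$ because $|G|$ is odd. On each $S_i$ the permutation $\sigma$ has $(m-1)/(p-1)$ cycles of length $p-1$, and the $p$-elements of $\Sigma$ are even. So every element of $\Sigma$ has the same sign on all~$S_i$, and is central in $(\sym(m)\wr\sym(l))/\alt(m)^l$.\bull

\subsection{Chief factors.}
We use the following standard observation.
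\begin{itemize}
\item[$(*)$] If some normal subgroups $K_x$ of a finite group have trivial intersection, then the kernel of any epimorphism onto a non-abelian simple group contains one of them.
\end{itemize}
Indeed, otherwise their iterated commutator, which is trivial, would map onto that simple group.

\begin{lemma}\label{chief}
Let $\Delta$ be a stable overgroup, and let $Y_1/Y_2$ with $Y_1\le\Delta$ be a chief factor of $\Delta\Sigma$ that is not a $p$-group.
\begin{enumerate}
\tm{1} If $Y_1/Y_2$ is non-abelian, then $\Sigma$ normalizes one of its simple factors.
\tm{2} If $Y_1/Y_2$ is abelian and is centralized by $\wh H$ for some $H\le G$, then it is centralized by every $\sigma\in\Sigma$ that acts trivially on $G/H$.
\end{enumerate}
\end{lemma}

\proof Take a maximal chain of blocks. The kernels of the actions of $\Delta$ on the corresponding quotients of $G$ are normal in $\Delta\Sigma$. By the Jordan--H\"older theorem we may assume that our factor lies between two consecutive kernels. After passing to a quotient of~$G$, we then have $Y_1\le Y$, where $Y$ is the kernel of $\Delta$ on $G/U$ and $U$ is a minimal block. For $x\in G/U$ let $D_x$ be the group induced on the coset $x$ by its stabilizer in~$\Delta$. Then $Y\le\prod_xD_x$, and Lemma~\ref{prim} applies to $D=D_0$.

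(1) Let $M$ be the kernel of the projection of $Y_1$ onto a simple factor $T$ of $Y_1/Y_2$. By~$(*)$, $M$ contains the kernel of $Y_1$ on some coset~$x$. Replacing $T$ by a conjugate under a translation, we may assume that $x=0$. Then $T=Y_1^U/M^U$, and $Y_1^U$ contains $\soc(D)$. If $M^U\ge\soc(D)$, then $\Sigma$ normalizes $M$ because it centralizes $D/\soc(D)$. Otherwise $M^U$ is the centralizer in $Y_1^U$ of one of the alternating factors of $\soc(D)$, and $\Sigma$ normalizes that factor. In both cases $\Sigma$ normalizes~$T$.

(2) Every normal subgroup $A$ of $D$ is $\Sigma$-invariant. So it has well-defined conjugates $A_x\le D_x$, and $Y\cap\prod_xA_x$ is normal in $\Delta\Sigma$. Hence we may assume that our factor is a section of
$$
Z=\Bigl(Y\cap\prod_xA_x\Bigr)\Big/\Bigl(Y\cap\prod_xB_x\Bigr)
$$
for some chief factor $A/B$ of~$D$. If $A/B$ were non-abelian, then $Z$ would be a subdirect product of non-abelian simple groups, which has no abelian composition factors. So $A/B$ is an abelian $p'$-group, and $B\ge\soc(D)$. Therefore $\wh U$ and $\Sigma$ act trivially on $A/B$. Using translations we can thus regard $Z$ as a group of functions $G/U\to A/B$ on which $\wh G\Sigma$ acts through the argument. By Maschke's theorem a section centralized by $\wh H$ is covered by $H$-invariant functions, and $\sigma$ fixes these.\bull

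\section{Proof of Theorem~\ref{local}}\label{s4}

\subsection{A minimal counterexample.}
We argue by induction on~$|G|$. Let $\Gamma^*$ be the $2$-closure of the group generated by the subgroups in (a) and~(b), and suppose that $\Gamma^*\ne\Gamma$. Choose a stable overgroup $\Delta\le\Gamma$ that is minimal subject to $\Delta\not\le\Gamma^*$. Then choose a subgroup $X\le\Delta$ that is minimal subject to $X\trianglelefteq\Delta\Sigma$ and $X\not\le\Gamma^*$. Clearly,
$$
\Delta=X\wh G.
$$
Let $X_0$ be the product of all normal subgroups of $\Delta\Sigma$ properly contained in~$X$. Then $X_0\le\Gamma^*$, and $\ov X=X/X_0$ is a chief factor of $\Delta\Sigma$. We have
\begin{equation}\label{noncentral}
[\ov X,\wh G]\ne1.
\end{equation}
Indeed, otherwise $X_0\wh G$ is normal in~$\Delta$. If $P\ge\wh G$ is a Sylow $p$-subgroup of $X_0\wh G$, then $N_\Delta(P)$ is local, and $\Delta=X_0\wh G\,N_\Delta(P)\le\Gamma^*$, a contradiction. In particular $\ov X$ is not a $p$-group, because the normal $p$-subgroup $\wh G$ of $\wh G\Sigma$ acts trivially on every irreducible module in characteristic~$p$.

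We define a subgroup $G_1\le G$ as follows. If $\ov X$ is abelian, $G_1$ is the kernel of the action of $G$ on~$\ov X$. By Clifford's theorem the irreducible $G$-submodules of $\ov X$ are $\Sigma$-conjugate, and so all have kernel~$G_1$. Hence in this case $G/G_1$ is a nontrivial cyclic group. If $\ov X$ is non-abelian, then by Lemma~\ref{chief}(1) it has a simple factor $T_0$ normalized by~$\Sigma$, and $G_1$ is the stabilizer of $T_0$ in~$G$. The simple factors are then the groups $T_g=\tau_gT_0\tau_{-g}$, $g\in G/G_1$, and $\Sigma$ permutes them as it permutes their indices.

\begin{lemma}\label{cases}
There is a block $H$ of $\Delta$ for which one of the following holds:
\begin{enumerate}
\tm{W} $G_1\le H$, $|G/H|=p$, and $X$ acts trivially on $G/H$;
\tm{S} $\Delta^{G/H}=\alt(G/H)$ and $|G/H|\ge5$.
\end{enumerate}
\end{lemma}

\proof The orbits of $X$ are the cosets of a block $U\ne0$. Let $U'$ be a maximal block properly contained in~$U$, and set $S=U/U'$ and $D=\Delta^S$. Denote by $X'$ the group induced by $X$ on $G/U'$. As $X'\ne1$, the group $\ov X$ is a quotient of~$X'$. In the notation of Lemma~\ref{chief} we have $X'\le\prod_{x\in G/U}D_x$, and each projection contains $\soc(D_x)$. Put $Y=X'\cap\prod_x\soc(D_x)$. By Lemma~\ref{prim}, $[X',\wh S]\le Y$.

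If $Y\ne X'$, then $\ov X$ is a quotient of $X'/Y$, and so is centralized by~$\wh U$. If $Y=X'$, then $X'$ is a subdirect product of alternating groups. It is then a direct product of simple groups, each normalized by~$\wh U$, and $X'=\ov X$ by the minimality of~$X$. In both cases $U\le G_1$. So if $G_1\ne G$, any maximal subgroup $H\ge G_1$ satisfies~(W).

Let $G_1=G$. Then $\ov X$ is non-abelian and simple. Suppose that $Y\ne X'$. By~$(*)$ the epimorphism $X'/Y\to\ov X$ factors through the projection to some $D_x/\soc(D_x)$. Since its kernel is $\wh G$-invariant, we may take $x=0$. Then $\Sigma$ centralizes~$\ov X$, and so does $[\wh G,\Sigma]=\wh G$, contrary to~\eqref{noncentral}.

Thus $X'$ is simple and acts on each of its orbits as the alternating group. As $|S|\ne6$, the stabilizer in $X'$ of a point fixes exactly one point in each orbit. The points with the same stabilizer as $0$ form a block $H/U'$ complementary to~$S$. Now (S) holds, because translations are even.\bull

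\subsection{The action on the cosets of $H$.}
Let $\Delta_1$ be the kernel of $\Delta$ on $G/H$. Let $L$ be the largest subgroup of $H$ such that all basic sets of $\Delta$ outside $H$ are unions of $L$-cosets. It is a block.

\begin{lemma}\label{faithful}
The group induced by $\Delta_1$ on $G/L$ acts faithfully on $H/L$.
\end{lemma}

\proof For a coset $t\ne H$ of $H$, let $Z_t$ be the kernel of this group on $t/L$. The group induced by $Z_t$ on $H/L$ is normalized by translations. So its orbits are the cosets of a subgroup $L_t/L$.

All subgroups are $\Sigma$-invariant, whence $L_{\sigma(t)}=L_t$ for $\sigma\in\Sigma$. In case~(W) this shows that $L_t$ does not depend on~$t$. The same is true in case~(S). Indeed, the equivalence relation $L_t=L_{t'}$ on the nonzero cosets is nontrivial, and it is preserved by the stabilizer of~$H$, which acts on them primitively as the alternating group.

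Let $a\in t$ and $l\in L_t$. Modulo $L$, the pairs $(a,0)$ and $(a,l)$ lie in the same orbit of~$Z_t$. By the definition of $L$ this implies that $a$ and $a-l$ lie in the same basic set of~$\Delta$. Since $L_t$ is independent of~$t$, the maximality of $L$ gives $L_t=L$. So an element that is trivial on one coset of $H/L$ is trivial on $H/L$ and, by translation, on every coset.\bull

In each of the two cases we shall find a subgroup of $\Gamma^*$ that is $2$-equivalent to~$\Delta$. This gives $\Delta\le\Gamma^*$, the desired contradiction.

\subsection{The wreath case.}
Suppose that (W) holds. Then $\Delta_1=X\wh H$ is the stabilizer of~$H$. We claim that
\begin{equation}\label{trivial}
X\ \text{acts trivially on}\ G/L.
\end{equation}
Otherwise, by Lemma~\ref{faithful}, $\ov X$ is a quotient of the group induced by $X$ on $H/L$. So it is a normal section of $\Delta^{H/L}\Sigma$, and the lemmas of Section~\ref{s3} apply to it with $\Delta^{H/L}$ in place of~$\Delta$.

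If $\ov X$ is non-abelian, the product of the $T_g$ with $g\notin H$ is invariant under $\Delta_1\Sigma$, and the map $x\mapsto-x$ normalizes none of these factors. This contradicts Lemma~\ref{chief}(1).

Let $\ov X$ be abelian and $|G/G_1|=p^j$. If $j=1$, then $H=G_1$, and by Lemma~\ref{central} the element $\sigma:x\mapsto-x$ centralizes~$\ov X$. If $j>1$, let $\sigma$ be the multiplication by $1+p^{j-1}$. It is trivial on $H/G_1$, so by Lemma~\ref{chief}(2) it centralizes all chief factors of $\Delta^{H/L}\Sigma$ within~$\ov X$. Being a $p$-element, it centralizes~$\ov X$. In either case $[\wh G,\sigma]$ centralizes~$\ov X$, that is, $\sigma$ is trivial on $G/G_1$. This is false, and \eqref{trivial} is proved.\medskip

By~\eqref{trivial} the basic sets of $\Delta$ outside $H$ are exactly the $L$-cosets. Those inside $H$ are the basic sets of $N=(\Delta^H)^{(2)}$, and $N$ acts on $H/L$ by translations. Hence $\Delta^{(2)}$ contains every permutation that acts on each coset $t+H$ as $\tau_tb_t\tau_{-t}$, where $b_t\in N$ is trivial on $H/L$. In particular, $\gwr(H,L)\le\Delta^{(2)}$.

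By induction, Theorem~\ref{local} holds for $N$. We show that each of the generating subgroups it provides is induced on $H$ by a subgroup of $\Delta^{(2)}\cap\Gamma^*$.

First let the group $\gwr(U',L')$, formed in~$H$, lie in~$N$. If $U'=H$, it consists of translations. Otherwise take $a\in H\setminus U'$. The set $(a+L')\setminus U'$ contains more than half of $a+L'$, and by Lemma~\ref{gwr} it lies in one $L$-coset. So $L'\le L$. Therefore the group $\gwr(U',L')$ formed in $G$ lies in $\Delta^{(2)}$, and hence in~$\Gamma^*$.

Next let $M\le N$ be a local overgroup on~$H$. Let $B$ be its kernel on $H/L$, and $B_0=B\cap O_p(M)$. Then $M=B\wh H$ and $[B,\wh H]\le B_0$. Denote by $\widetilde B$ the group of all permutations as above in which the $b_t$ belong to $B$ and are congruent to each other modulo~$B_0$. This does not depend on the coset representatives~$t$, and $\wh G$ normalizes~$\widetilde B$. The elements with all $b_t\in B_0$ form a normal $p$-subgroup, modulo which $\wh G$ centralizes~$\widetilde B$. So $\widetilde B\wh G$ is a local overgroup in $\Delta^{(2)}$, and it induces $M$ on~$H$.

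Together with $\gwr(H,L)$, these groups generate a subgroup of $\Gamma^*$ with the same basic sets as~$\Delta$.

\subsection{The singular case.}
Suppose that (S) holds, and put $m=|G/H|$. The stable overgroup $\Delta_1\wh G$ is a proper subgroup of~$\Delta$, and so lies in~$\Gamma^*$. We claim that
\begin{equation}\label{sameH}
\Delta^H=\Delta_1^H.
\end{equation}
Indeed, $\Delta^H/\Delta_1^H$ is a quotient of the group $\alt(m-1)$ acting on the nonzero cosets of~$H$. By Lemma~\ref{central} it is centralized by~$\Sigma$. But $\Sigma$ centralizes no nontrivial quotient of this alternating group. For $m>5$ this is clear, and for $m=5$ the group $\Sigma$ induces a $4$-cycle, which inverts the quotient of $\alt(4)$ of order~$3$.

Let $Y$ be the image of $\Delta_1$ in $\ov\Delta=\Delta^{G/L}$. By~\eqref{sameH} and Lemma~\ref{faithful}, the stabilizer of $H/L$ in $\ov\Delta$ is the direct product of $Y$ and the kernel of its action on $H/L$. So the centralizer $C$ of $Y$ in $\ov\Delta$ has a nontrivial image in $\alt(m)$. Being normal, it maps onto $\alt(m)$. The kernel $Z(Y)$ of this map is central in~$C$. It is a $p$-group, since it acts faithfully on $H/L$ and centralizes the translations. The Schur multiplier of $\alt(m)$ has order dividing~$6$. Hence $T=[C,C]$ is isomorphic to $\alt(m)$, and $\ov\Delta=Y\times T$.

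The stabilizer of $H/L$ in $T$ centralizes $Y$, and so acts on $H/L$ by translations. As $\alt(m-1)$ has no nontrivial $p$-quotient, this action is trivial. Thus the orbits of $T$ are the cosets of a block $A/L$ such that $G/L=H/L\oplus A/L$, and $Y\times T$ acts on this sum coordinatewise. Consequently the basic sets of $\Delta$ outside $H$ are the sets $(B+A)\setminus H$, where $B$ runs over the basic sets inside~$H$. By Lemma~\ref{gwr} and~\eqref{sameH}, the group $\gwr(H,A)$ lies in $\Delta^{(2)}$, and $\langle\Delta_1\wh G,\gwr(H,A)\rangle$ is a subgroup of $\Gamma^*$ with the same basic sets as~$\Delta$. Theorem~\ref{local} is proved.\bull

\section{Integer-valued solutions of differential systems}\label{s5}

\subsection{Specialization.}
In this section and the next we fix $n$, an infinite set of primes, and a non-principal ultrafilter on it. The phrase {\it for almost all $p$} refers to this ultrafilter. A quantity depending on $p$ is {\it bounded} if it is less than some constant for almost all~$p$.

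The ultraproduct of the rings $\Z_p$ is a henselian local ring. Its residue field is the ultraproduct $\F$ of the fields~$\Fp$. Since $\F$ has characteristic~$0$, Hensel's lemma shows that a maximal subfield of this ring maps onto~$\F$. We fix such a subfield. Each element of $\F$ is thereby represented by a sequence of $p$-adic integers, its {\it specializations}. A finitely generated subring $B\subset\F$ is finitely presented, so specialization gives a homomorphism $B\to\Z_p$ for almost all~$p$. Thus finitely many objects over~$\F$, together with finitely many polynomial identities between them, can be specialized to $\Z_p$ and then reduced modulo~$p$. We keep the same notation for the specialized objects.

We use generic freeness \cite[Theorem~14.4]{Ei} in the following form. If $M$ is a finitely generated graded module over $B[y_1,\dots,y_n]$, then after inverting one nonzero element of $B$ all homogeneous components of $M$ become free $B$-modules.

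\subsection{Integer-valued polynomials.}
Let $\I$ be the ring of all polynomials in $\Q_p[x_1,\dots,x_n]$ that map $\Z_p^n$ to~$\Z_p$. The products $\binom x\alpha=\prod_j\binom{x_j}{\alpha_j}$ form a $\Z_p$-basis of it~\cite{CC}. A bar denotes reduction modulo~$p$, and we regard $\ov\I=\I/p\I$ as a ring of functions $\Z_p^n\to\Fp$. An element of $\I$ of degree less than $p$ has its coefficients in~$\Z_p$.

The degree and the leading form of an element of $\ov\I$ are defined by its expansion in the basis $\binom x\alpha$. The leading form is a {\it divided power polynomial}, that is, a linear combination of symbols $x^{[\alpha]}$ on which the derivatives act by $\partial_jx^{[\alpha]}=x^{[\alpha-e_j]}$. In characteristic~$0$ we put $x^{[\alpha]}=x^\alpha/\alpha!$. Given positive integer weights $w_1,\dots,w_n$, the {\it weight} and the {\it $w$-leading form} are defined in the same way, with $\sum_jw_j\alpha_j$ in place of~$|\alpha|$. The subscript ${\le e}$ always refers to the ordinary degree.

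For $a\in\Z_p^n$ set $\partial_a=\sum_ja_j\partial_j$ and $(\nabla_a\varphi)(x)=\varphi(x+a)-\varphi(x)$, and write $\nabla_j$ for $\nabla_{e_j}$. Then $\nabla_j\binom x\alpha=\binom x{\alpha-e_j}$ and $\nabla_a=\prod_j(1+\nabla_j)^{a_j}-1$. So $\nabla_a$ acts on leading forms as~$\partial_a$. Over $\Q_p$ we have $\nabla_a=\exp(\partial_a)-1$, which is the product of $\partial_a$ and an invertible operator with constant coefficients.

Consider a finite system $\SS$ of equations of the form
\begin{equation}\label{system}
\partial_{a_1}\cdots\partial_{a_r}(\lambda X)=0\qquad(r\ge0)
\end{equation}
for a vector $X=(X_1,\dots,X_n)$ of polynomials, where the $a_k$ are in $\F^n$ and $\lambda$ is a linear form on~$\F^n$. Let $\SS(\F)$ and $\SS(\Q_p)$ be its spaces of solutions, and put $\SS(\I)=\SS(\Q_p)\cap\I^n$. Let $\SS(\ov\I)$ be the space of solutions in $\ov\I^n$ of the difference equations $\nabla_{a_1}\cdots\nabla_{a_r}(\lambda X)=0$.

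\begin{lemma}\label{flat}
For almost all $p$ the following hold for every $e\ge0$:
\begin{enumerate}
\tm{1} $\dim\SS(\Q_p)_{\le e}=\dim\SS(\F)_{\le e}$;
\tm{2} reduction modulo $p$ maps $\SS(\I)_{\le e}$ onto $\SS(\ov\I)_{\le e}$;
\tm{3} each nonzero homogeneous solution of~\eqref{system} in divided power polynomials over $\Fp$ is the leading form of an element of $\SS(\ov\I)$.
\end{enumerate}
\end{lemma}

\proof Let $B\subset\F$ be a finitely generated subring containing the coefficients. Let $M$ be the quotient of $B[y]^n$ by the elements $(a_1\cdot y)\cdots(a_r\cdot y)\lambda$. We may assume that all components $M_k$ are free. The homogeneous divided power solutions of degree $k$ over a $B$-algebra $E$ form the module $\Hom_B(M_k,E)$. So the dimension of this space is the same for $E=\F$, $\Q_p$ and~$\Fp$. This proves~(1).

Let $d$ be the common dimension in~(1). Over $\Q_p$ the differential and the difference equations have the same solutions. Hence $\SS(\I)_{\le e}$ is a lattice of rank $d$ whose reduction is a $d$-dimensional subspace of $\SS(\ov\I)_{\le e}$. On the other hand, the leading form of any element of $\SS(\ov\I)$ solves~\eqref{system}, so $\dim\SS(\ov\I)_{\le e}\le d$. Thus equality holds, and (2) and (3) follow.\bull

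\subsection{Layers.}\label{layers}
Let $\kk$ be a space of strictly lower triangular $n\times n$ matrices over~$\F$ that is defined by finitely many equations of the form $\lambda Ya=0$ in the matrix~$Y$. For $0\le i\le n$ let $\LL^i$ be the system that consists of the corresponding equations $\partial_a(\lambda X)=0$ and of $X_1=\dots=X_i=0$. The first group of equations says that the Jacobian matrix of $X$ takes values in~$\kk$. In particular, $X_{i+1}$ depends only on $x_1,\dots,x_i$. For $i<n$ and $E=\F$ or $\Q_p$ put
$$
N_i(E)=\{X_{i+1}:\ X\in\LL^i(E)\},\qquad N_i=N_i(\Q_p)\cap\I.
$$
The spaces $N_i(E)$ are graded and translation invariant. Let $\ov N_i$ be the image of $N_i$ in $\ov\I$, and let $\gr_w\ov N_i$ be the span of the $w$-leading forms of its elements.

\begin{lemma}\label{lift}
There is a constant $d$ such that for almost all $p$ the following hold for all $i$ and~$e$.
\begin{enumerate}
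\tm{1} Each element of $(N_i)_{\le e}$ equals $X_{i+1}$ for some $X\in\LL^i(\I)_{\le e}$ that has degree at most $d$ in $x_{i+1},\dots,x_n$.
\tm{2} Each element of $(\ov N_i)_{\le e}$ is the reduction of an element of $(N_i)_{\le e}$.
\end{enumerate}
\end{lemma}

\proof Let $M$ be the $\F[y]$-module attached to $\LL^i$ as in the previous proof, and let $M'$ be the submodule generated by the $(i+1)$th basis vector. The graded duals of $M$ and $M'$ are $\LL^i(\F)$ and $N_i(\F)$. The ideal $J=(y_{i+1},\dots,y_n)$ annihilates~$M'$. By the Artin--Rees lemma, $M'\cap J^{d+1}M=0$ for some~$d$. So $M'$ embeds in $M/J^{d+1}M$.

Let $\SS$ be the system $\LL^i$ together with the equations saying that all derivatives of order $d+1$ in $x_{i+1},\dots,x_n$ vanish. Let $\SS'$ be $\SS$ together with $X_{i+1}=0$. We have just shown that the map $X\mapsto X_{i+1}$ takes $\SS(\F)_{\le e}$ onto $N_i(\F)_{\le e}$. Apply Lemma~\ref{flat}(1) to $\LL^i$, $\LL^{i+1}$, $\SS$ and~$\SS'$. It follows that the same is true over~$\Q_p$, and that
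\begin{equation}\label{dims}
\dim N_i(\Q_p)_{\le e}=\dim N_i(\F)_{\le e}.
\end{equation}

Thus the image of $\SS(\I)_{\le e}$ has finite index in $(N_i)_{\le e}$. Suppose that $X\in\SS(\I)_{\le e}$ and $X_{i+1}=p\varphi$ with $\varphi\in\I$. Then $\ov X\in\SS'(\ov\I)$. By Lemma~\ref{flat}(2) we can write $X=X'+pX''$ with $X'\in\SS'(\I)_{\le e}$ and $X''\in\SS(\I)_{\le e}$. Since $X''_{i+1}=\varphi$, the index is~$1$. This proves~(1).

By (1), an element of $(\ov N_i)_{\le e}$ equals $X_{i+1}$ for some $X\in\SS(\ov\I)$. If $\deg X>e$, then the leading form of $X$ solves~$\SS'$. By Lemma~\ref{flat}(3) we can then lower the degree of $X$ without changing $X_{i+1}$. So we may assume that $\deg X\le e$, and (2) follows from Lemma~\ref{flat}(2).\bull

\begin{lemma}\label{regular}
For any fixed weights $w$ there is a constant $c$ such that the following holds for almost all~$p$. Let $\psi$ be a $w$-homogeneous divided power polynomial over $\Fp$ in $x_1,\dots,x_i$ of weight greater than~$c$. If $\partial_j\psi\in\gr_w\ov N_i$ for all $j\le i$, then $\psi\in\gr_w\ov N_i$.
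\end{lemma}

\proof Let $J\subset\F[y_1,\dots,y_i]$ be the annihilator of $N_i(\F)$, where $y_j$ acts as~$\partial_j$. For a homogeneous $g\in J$ let $\ini(g)$ be the sum of its terms of least weight. The ideal spanned by these forms has the same Hilbert function as~$J$. Choose $g_1,\dots,g_r\in J$ such that the $\ini(g_k)$ generate it, and let $c$ be the largest of their weights. Each equation $g_k(\partial)X_{i+1}=0$ is an $\F[y]$-linear combination of the equations of~$\LL^i$. So $g_k(\partial)$ annihilates $N_i(\Q_p)$ for almost all~$p$.

Let $V$ be the space of divided power polynomials over $\Fp$ in $x_1,\dots,x_i$ that are killed by all $\ini(g_k)(\partial)$. We claim that
\begin{equation}\label{grV}
\gr_w\ov N_i=V.
\end{equation}
Let $g=g_k$ and $p>c$. The functional $\varphi\mapsto(g(\partial)\varphi)(0)$ takes values in $\Z_p$ on $\I_{\le c}$ and vanishes on $(N_i)_{\le c}$. By Lemma~\ref{lift}(2) its reduction vanishes on $\ov N_i\cap\ov\I_{\le c}$. So it extends to a functional $\mu$ on $\ov\I$ that vanishes on~$\ov N_i$. Since $\ov N_i$ is translation invariant, it is annihilated by the operator
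$$
\sum_\alpha\mu\Bigl(\binom x\alpha\Bigr)\nabla^\alpha,
$$
whose value on $\varphi$ at a point $u$ is $\mu(\varphi(u+x))$. For $|\alpha|\le c$, the coefficient of $\nabla^\alpha$ is that of $z^\alpha$ in $g(\log(1+z_1),\dots,\log(1+z_i))$. The remaining $\alpha$ have weight greater than~$c$. So the operator is $\ini(g)(\nabla)$ plus terms of greater weight, and $\ini(g)(\partial)$ kills $\gr_w\ov N_i$.

Thus the $w$-leading forms of the elements of $(\ov N_i)_{\le e}$ span a subspace of $V_{\le e}$. By~\eqref{dims} and Lemma~\ref{lift}(2), its dimension is $\dim N_i(\F)_{\le e}$. By generic freeness applied to the ideal generated by the $\ini(g_k)$, this is also the dimension of $V_{\le e}$, for almost all $p$ and all~$e$. This proves~\eqref{grV}.

Now let $\psi$ be as in the statement. By~\eqref{grV} the polynomial $\ini(g_k)(\partial)\psi$ is killed by all~$\partial_j$, so it is a constant. It is $w$-homogeneous of positive weight, and therefore equals~$0$. Hence $\psi\in V$.\bull

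\section{Local overgroups in large characteristic}\label{s6}

\subsection{Triangular maps.}
The aim of this section is the following theorem.

\begin{theorem}\label{pgroups}
Let $G=\Fp^n$, where $p$ is sufficiently large with respect to~$n$, and let $Q$ be a $2$-closed overgroup on $G$ that is a $p$-group. Then
\begin{enumerate}
\tm{1} $Q\twoe Q\cap\hol(G)$;
\tm{2} the normalizer of $Q$ in $\sym(G)$ is contained in $\hol(G)\,Q$.
\end{enumerate}
\end{theorem}

A map is {\it triangular} if its $j$th component has the form $x_j+\varphi_j(x_1,\dots,x_{j-1})$ for all~$j$. Triangular permutations of $\Fp^n$ form a $2$-closed $p$-group~$\T$. An overgroup that is a $p$-group has a chain of blocks with factors of order~$p$, and so lies in $\T$ for a suitable choice of the basis. In particular, its $2$-closure is a $p$-group. Products and inverses of triangular polynomial maps of bounded degree have bounded degree.

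It suffices to prove statement~(2) for groups that satisfy~(1). Indeed, let $\Gamma=(Q\cap\hol(G))^{(2)}$; this group satisfies~(1). If $\Gamma\ne Q$, then some $\gamma\in Q\setminus\Gamma$ normalizes~$\Gamma$. By~(2) the coset $\gamma\Gamma$ meets $Q\cap\hol(G)\le\Gamma$, which is impossible.

So let $\Gamma=(\wh GK)^{(2)}\le\T$ with $K=\Gamma\cap\GL_n(\Fp)$, and let $f$ normalize~$\Gamma$. Then $R=f^{-1}\wh Gf$ is a regular elementary abelian subgroup of~$\T$. For each $j$ it contains an element $r_j$ that fixes $x_1,\dots,x_{j-1}$ and adds $1$ to~$x_j$: the increment is $R$-invariant, and hence constant. The map $g:t\mapsto r_1^{t_1}\cdots r_n^{t_n}(0)$ is triangular, and $R=g\wh Gg^{-1}$. Thus $f\in\hol(G)g^{-1}$. Replacing $f$ by $g^{-1}$, we see that it remains to prove the following for large~$p$:
\begin{equation}\label{goal}
f\in\T\ \text{ and }\ f^{-1}\wh Gf\le\Gamma\quad\Longrightarrow\quad f\in\hol(G)\,\Gamma.
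\end{equation}

Suppose that this fails for infinitely many primes, with data $K_p$, $\Gamma_p$ and~$f_p$. We use the setting of Section~\ref{s5} for this set of primes. For $p>n$ the set $\log K_p$ is a Lie algebra of strictly lower triangular matrices, by the Lazard correspondence~\cite{Kh}. Let $\kk$ be the ultraproduct of these algebras. Then $K(\F)=\exp\kk$ is the ultraproduct of the groups~$K_p$. By \L o\'s's theorem and the choice of~$K_p$,
\begin{equation}\label{maxK}
\text{a matrix over $\F$ that preserves every orbit of $K(\F)$ belongs to $K(\F)$.}
\end{equation}
Specializing a basis of $\kk$ we obtain a Lie algebra over~$\Q_p$ and its group $K(\Q_p)$.

\subsection{Characteristic zero.}
Orbits of a unipotent algebraic group on an affine space are closed. In characteristic~$0$ the rational points of the orbit of a rational point form a single orbit of the group of rational points (see~\cite{Bo}). So each orbit $K(\F)a$ is the set of common zeros in $\F^n$ of finitely many polynomials.

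Let $Y$ be a matrix with $Ya\in\kk a$ for all $a\in\F^n$. Then $Y$ is strictly lower triangular, and as a vector field it is tangent to every orbit. So it preserves the ideal of each orbit, and $\exp Y$ preserves the orbit. By~\eqref{maxK} we get $Y\in\kk$. Hence $\kk$ is defined by the equations $\lambda Ya=0$ with $\lambda(\kk a)=0$. Finitely many of them suffice, and so the results of Subsection~\ref{layers} apply to~$\kk$.

For $E=\F$ or $\Q_p$, let $\HH(E)$ be the group of triangular polynomial maps of $E^n$ whose Jacobian matrix lies in $K(E)$ at every point.

\begin{lemma}\label{zero}
The exponential map is a bijection from the space of vector fields $\LL^0(E)$ onto $\HH(E)$. Moreover, $\gamma(u)-\gamma(v)\in K(E)(u-v)$ for all $\gamma\in\HH(E)$ and $u,v\in E^n$.
\end{lemma}

\proof For fixed weights, the triangular maps that do not raise the weight of any variable form a unipotent algebraic group. Every triangular map lies in one of these groups, and every triangular vector field lies in the Lie algebra of one of them. The condition on the Jacobian matrix defines a closed subgroup, whose Lie algebra consists of the fields with Jacobian matrix in~$\kk$. This gives the first statement.

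Let $\gamma_t=\exp(tX)$ and $z(t)=\gamma_t(u)-\gamma_t(v)$. Then $z'=Y(t)z$, where $Y(t)$ is the average of the Jacobian matrix of $X$ over the segment from $\gamma_t(v)$ to $\gamma_t(u)$. This is a polynomial in $t$ with values in~$\kk$. The solution of $g'=Yg$, $g(0)=1$, is a polynomial with values in $K(E)$, and $z(1)=g(1)z(0)$.\bull

\begin{lemma}\label{bounded}
Let $\gamma_p\in\T$ be polynomial maps of bounded degree, and let $\gamma$ be the corresponding map over~$\F$. Then $\gamma_p\in\Gamma_p$ for almost all $p$ if and only if $\gamma\in\HH(\F)$.
\end{lemma}

\proof By \L o\'s's theorem the first condition means that $\gamma(u+a)-\gamma(u)\in K(\F)a$ for all $u,a\in\F^n$. It follows from the second one by Lemma~\ref{zero}. Conversely, it implies that the polynomial $t^{-1}(\gamma(u+ta)-\gamma(u))$ takes values in $K(\F)a$ for $t\ne0$, and hence also for $t=0$. So the Jacobian matrix of $\gamma$ at $u$ preserves all orbits, and \eqref{maxK} applies.\bull

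\subsection{The $p$-adic group.}
Let $\Lambda=\HH(\Q_p)\cap\I^n$. This is a group of permutations of $\Z_p^n$ that contains all translations. Let $\pi:\Z_p^n\to\Fp^n$ be the reduction map, and put
$$
\Lambda(p)=\{\delta\in\Lambda:\ \pi\delta=\pi\},\qquad
\Lambda^i=\{\delta\in\Lambda:\ \delta_j=x_j\ \text{for}\ j\le i\}.
$$
The subgroups $\Lambda^i$ are normal in~$\Lambda$. The {\it layer} of $h\in\Lambda^i$ is the polynomial $h_{i+1}-x_{i+1}$. Taking the layer is a homomorphism with kernel $\Lambda^{i+1}$. The first $i$ components of a map $\Phi$ are denoted by $\Phi_{\le i}$.

\begin{lemma}\label{exp}
For almost all $p$ the set of layers of $\Lambda^i$ equals~$N_i$, and each element of $pN_i$ is the layer of an element of $\Lambda^i\cap\Lambda(p)$. An element of $N_i$ of bounded degree is the layer of an element of $\Lambda^i$ of bounded degree.
\end{lemma}

\proof If $h=\exp X$ lies in $\Lambda^i$, then $X\in\LL^i(\Q_p)$ and the layer of $h$ is~$X_{i+1}$. Conversely, for $\varphi\in N_i$ take $X$ as in Lemma~\ref{lift}(1). Let $\I_i$ be the ring of integer-valued polynomials in $x_1,\dots,x_i$. For $p>d$ the field $X$ is an $\I_i$-linear triangular derivation of $\I_i[x_{i+1},\dots,x_n]$ with coefficients of degree at most~$d$. So the series $\sum_rX^r(x_j)/r!$ terminates after a number of terms that depends only on $n$ and~$d$. For large $p$ this gives $\exp X\in\Lambda^i$ and $\exp(pX)\in\Lambda^i\cap\Lambda(p)$. The degree of $\exp X$ is bounded in terms of that of~$\varphi$.\bull

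If $h\in\Lambda^i$ has layer $\nu$ and $\eta\in\Lambda$, then $\eta^{-1}h\eta$ has layer $\nu\circ\eta$. So $N_i$ and $\ov N_i$ are invariant under substitution of elements of~$\Lambda$.

\begin{lemma}\label{decomp}
Let $\varepsilon\in\Lambda$ be such that $(\pi\varepsilon)_{\le i}$ has bounded degree. Then for almost all $p$ we have $\varepsilon=ch\eta$, where $c\in\Lambda(p)$, $h\in\Lambda^i$, and $\eta\in\Lambda$ has bounded degree. Moreover,
\begin{enumerate}
\tm{1} if $(\pi\varepsilon)_{\le i}=\pi_{\le i}$, then one can take $\eta=1$;
\tm{2} if $(\pi\varepsilon)_{\le j}=(\ov x_1,\dots,\ov x_{j-1},\ov x_j+1)$ for some $j\le i$, then one can take $\eta$ with $\eta_{\le j}=(x_1,\dots,x_{j-1},x_j+1)$.
\end{enumerate}
\end{lemma}

\proof Suppose that $\varepsilon\in\Lambda^l$ with $l<i$, and let $\varphi$ be its layer. Since $\ov\varphi$ has bounded degree, Lemma~\ref{lift}(2) gives $\varphi=\varphi'+p\varphi''$ with $\varphi',\varphi''\in N_l$ and $\varphi'$ of bounded degree. Take $\eta'\in\Lambda^l$ of bounded degree with layer~$\varphi'$, and $c'\in\Lambda^l\cap\Lambda(p)$ with layer~$p\varphi''$. Then $\varepsilon=c'\varepsilon'\eta'$, where $\varepsilon'\in\Lambda^{l+1}$ and $(\pi\varepsilon')_{\le i}$ has bounded degree. We repeat this step for $l=0,\dots,i-1$. To get (1) and~(2), choose $\eta'=1$ when $\ov\varphi=0$, and choose the translation by $e_{l+1}$ when $\ov\varphi=1$.\bull

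We say that $\delta\in\Lambda$ {\it covers} a permutation $\gamma$ of $G$ if $\pi\delta=\gamma\pi$. The covered permutations form an overgroup $\Gamma'_p$ on~$G$.

\begin{lemma}\label{cover}
For almost all $p$ we have $\Gamma'_p\le\Gamma_p$. Every element of $\Gamma_p$ of bounded degree lies in $\Gamma'_p$ for almost all~$p$.
\end{lemma}

\proof If the first statement fails, choose $\gamma_p\in\Gamma'_p$ and $u_p,a_p\in\Fp^n$ such that $\gamma_p(u_p+a_p)-\gamma_p(u_p)\notin K_pa_p$. Let $a\in\F^n$ correspond to the sequence~$a_p$, and let $\tilde a\in\Z_p^n$ be its specialization. Take polynomials $q_k$ defining $K(\F)a$. The identities $q_k(\exp(Y)a)=0$, $Y\in\kk$, specialize, so the $q_k$ vanish on $K(\Q_p)\tilde a$. Modulo $p$ they define $K_pa_p$, by \L o\'s's theorem. Hence $\pi$ maps $K(\Q_p)\tilde a\cap\Z_p^n$ into $K_pa_p$. Applying Lemma~\ref{zero} to an element of $\Lambda$ that covers $\gamma_p$, we get a contradiction.

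By Lemma~\ref{bounded}, elements of $\Gamma_p$ of bounded degree define an element of $\HH(\F)$. Its specializations belong to $\HH(\Q_p)$ and have coefficients in~$\Z_p$, so they cover these elements.\bull

\subsection{Lowering the degree.}
The next statement is the key step.

\begin{proposition}\label{lower}
Suppose that for almost all $p$ we are given $f\in\T$ with $f^{-1}\wh Gf\le\Gamma'_p$. Then for almost all $p$ the coset $f\Gamma'_p$ contains a map of bounded degree.
\end{proposition}

\proof We consider the maps $\Phi=f\pi\delta$ with $\delta\in\Lambda$. Their components have the form $\ov x_j+\varphi_j(x_1,\dots,x_{j-1})$ with $\varphi_j\in\ov\I$. We show by induction on $i$ that $\delta$ can be chosen so that $\Phi_{\le i}$ has bounded degree. For $i=n$ this gives $\Phi=f_0\pi$ with $f_0\in\T$ of bounded degree. Then $\delta$ covers $f^{-1}f_0$, as required.

Suppose that $\Phi_{\le i}$ has bounded degree, $i<n$. Then $\Phi_{\le i}=\beta\pi_{\le i}$ for a triangular permutation $\beta$ of $\Fp^i$ of bounded degree. Write $\Phi_{i+1}=\ov x_{i+1}+\varphi$. If we replace $\delta$ by $\delta h$ with $h\in\Lambda^i$, then $\Phi_{\le i}$ does not change, and the reduction of the layer of $h$ is added to~$\varphi$. So by Lemma~\ref{exp} it suffices to find an element of bounded degree in the coset $\varphi+\ov N_i$.

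Let $j\le i$, and let $\tau$ be the translation of $G$ by~$e_j$. By hypothesis $f^{-1}\tau f$ is covered by some $\delta'\in\Lambda$. For $\varepsilon=\delta^{-1}\delta'\delta$ we have
$$
\tau\Phi=f\pi\delta'\delta=\Phi\varepsilon.
$$
Hence $(\pi\varepsilon)_{\le i}=\beta^{-1}\tau\beta\,\pi_{\le i}$. By Lemma~\ref{decomp}(2) there is an element $\eta=\eta^{(j)}$ of $\Lambda$ of bounded degree such that
$$
(\pi\varepsilon)_{\le i}=(\pi\eta)_{\le i}\quad\text{and}\quad\eta_{\le j}=(x_1,\dots,x_{j-1},x_j+1).
$$
The map $(\pi\delta)_{\le i}=(f^{-1}\Phi)_{\le i}$ factors through $\pi_{\le i}$. Therefore $(\pi\delta\varepsilon)_{\le i}=(\pi\delta\eta)_{\le i}$. By Lemma~\ref{decomp}(1) the element $\delta\varepsilon\eta^{-1}\delta^{-1}$ belongs to $\Lambda(p)\Lambda^i$. Since $\Lambda^i$ is normal, $\pi\delta\varepsilon=\pi\delta\eta h$ for some $h\in\Lambda^i$. Thus
$$
\tau\Phi=\Phi\eta h.
$$
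Compare the $(i+1)$th components. If $\nu$ is the layer of $h$ and $b=\eta_{i+1}-x_{i+1}$, we get $\varphi=\ov\nu+\ov b+\varphi\circ\eta$. So if $D$ bounds the degrees of all $\eta^{(j)}$, then
\begin{equation}\label{invariant}
\varphi\circ\eta^{(j)}-\varphi\in\ov N_i+\ov\I_{\le D},\qquad j=1,\dots,i.
\end{equation}
Since $\ov N_i$ is $\Lambda$-invariant, this remains true for every element of the coset $\varphi+\ov N_i$.

Put $w_l=(D+2)^l$. We may assume that $\varphi$ is nonzero and has the least weight in its coset. Let $e$ be this weight and $\psi$ the $w$-leading form of~$\varphi$. By minimality, $\psi\notin\gr_w\ov N_i$. For $l>j$ the weight of $\eta^{(j)}_l-x_l$ is at most $Dw_{l-1}<w_l-w_j$. Lifting $\varphi$ to an element of $\I$ of weight~$e$, we see that $\varphi\circ\eta^{(j)}-\varphi$ differs from $\nabla_j\varphi$ by terms of weight less than $e-w_j$. So its component of weight $e-w_j$ is $\partial_j\psi$, and it has no components of greater weight.

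If $e>(D+1)w_n$, then \eqref{invariant} gives $\partial_j\psi\in\gr_w\ov N_i$ for all $j\le i$. By Lemma~\ref{regular} this is possible only for $e\le c$. Thus $e$ is bounded, and so is the degree of~$\varphi$.\bull

\noindent{\bf Proof of Theorem~\ref{pgroups}}.
We first show that $\Gamma'_p=\Gamma_p$ for almost all~$p$. Otherwise $\Gamma'_p$ is a proper subgroup of the $p$-group~$\Gamma_p$ for almost all~$p$, and so it is normalized by some $\gamma\in\Gamma_p\setminus\Gamma'_p$. By Proposition~\ref{lower} the coset $\gamma\Gamma'_p$ contains an element of bounded degree. This element lies in $\Gamma'_p$ by Lemma~\ref{cover}, a contradiction.

Now Proposition~\ref{lower} applies to the maps~$f_p$. So we may assume that they have bounded degree. Let $g$ be the map over $\F$ that corresponds to the $f_p^{-1}$, and let $A(x)$ be its Jacobian matrix. By Lemma~\ref{bounded}, $g\tau_ag^{-1}\in\HH(\F)$ for all $a\in\F^n$. The Jacobian matrix of this map at $g(0)$ is $A(a)A(0)^{-1}$, so the latter lies in $K(\F)$ for all~$a$. This means that $g\circ A(0)^{-1}\in\HH(\F)$. By Lemma~\ref{bounded} again, $f_p^{-1}\in\Gamma_p\GL_n(\Fp)$ for almost all~$p$. This contradicts the choice of~$f_p$, and so \eqref{goal} holds for all large~$p$.\bull

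\section{Proof of Theorem~\ref{main}}\label{s7}

Choose $p_0(n)\ge5$ such that Theorem~\ref{pgroups} holds for $p\ge p_0(n)$ in all ranks up to~$n$. Cyclotomic S-rings are schurian. Conversely, let $\A$ be schurian, $\Gamma=\aut(\A)$ and $\Gamma_1=(\Gamma\cap\hol(G))^{(2)}$. We have to prove that $\Gamma_1=\Gamma$. By Theorem~\ref{local} it suffices to show that $\Gamma_1$ contains the subgroups of types (a) and~(b).

For type~(a) this follows from Lemma~\ref{gwr}. Let $\Delta\le\Gamma$ be a local overgroup, and put $Q=O_p(\Delta)^{(2)}$. This is a $p$-subgroup of $\Gamma$ normalized by~$\Delta$. By Theorem~\ref{pgroups} we have $Q\le\Gamma_1$ and $\Delta\subset\hol(G)\,Q$. Hence $\Delta\subset(\Gamma\cap\hol(G))\,Q\subset\Gamma_1$.\bull

\noindent{\bf Proof of Corollary~\ref{c1}}.
If $\A$ is schurian, then $\A=\cyc(K,G)$ for some~$K$, and we take the groups induced by $K$ on $U$ and on $G/L$. Conversely, apply \cite[Theorem~1.2]{EP12} to the affine groups with point stabilizers $K_1$ and~$K_0$.\bull

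\noindent{\bf Proof of Corollary~\ref{c2}}.
The necessity is clear. Conversely, the hypothesis implies that $\Gamma=\aut(\A)$ acts coordinatewise on the direct sum of the Sylow subgroups~$G_p$. The elements of $\Gamma$ that move only the $p$-coordinate form a normal subgroup~$M_p$, which is a $2$-closed overgroup on~$G_p$. By Theorem~\ref{main} it lies in $\Gamma_1=(\Gamma\cap\hol(G))^{(2)}$. Let $Q_p\ge\wh G_p$ be a Sylow $p$-subgroup of~$M_p$; it is $2$-closed. By the Frattini argument, $\Gamma$ is generated by the $M_p$ and the normalizer of $\prod_pQ_p$. By Theorem~\ref{pgroups}(2) this normalizer lies in $\hol(G)\prod_pQ_p$. Hence $\Gamma=\Gamma_1$.\bull

\noindent{\bf Proof of Corollary~\ref{c3}}.
Let $K\le\GL_n(\Fp)$. The group $K/O_p(K)$ has a faithful completely reducible representation of degree~$n$, so by~\cite{KR} it is generated by at most $3n/2$ elements. The group $O_p(K)$ is generated by at most $n(n-1)/2$ elements. So $K$ has at most $2n^2$ generators, and there are at most $p^{2n^4}$ such groups. It remains to note that the automorphism group of a Cayley digraph is a $2$-closed overgroup.\bull

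\section{Example}\label{s8}

In this section we prove Theorem~\ref{example}. As in the constructions of Muzychuk, Spiga and Somlai~\cite{Mu,Sp,So}, the translations of a direct sum are extended by one map of the form $(u,v)\mapsto(u,v+F(u))$. Our function $F$ records the carries of addition modulo~$p$. It comes from a von Staudt configuration that exists over $\Fp$ but not over $\Z/p^2\Z$.

The binary expansion of $p$ gives integers $1=s_0<s_1<\dots<s_r=p$, with $r\le2\log_2p$, such that each term $s\ne1$ is a sum $s'+s''$ of two earlier terms. Let $J\subset\Fp^3$ consist of the vectors
$$
(1,0,0),\quad(0,1,0),\quad(1,1,0),\quad(0,0,1),
$$
the vectors $(s,0,1)$, $(0,s,1)$, $(s,s,1)$ for all terms $s<p$, and the vectors $(s,s'',1)$ for all terms $1<s<p$. Then $|J|\le4r+3$. For $0\ne a\in\Fp^3$ put $J_a=\{j\in J:\ j\cdot a=0\}$.

\begin{lemma}\label{staudt}
There are no lifts $j'\in(\Z/p^2\Z)^3$ of the vectors $j\in J$ such that every $a\ne0$ has a lift $a'$ with $j'\cdot a'=0$ for all $j\in J_a$.
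\end{lemma}

\proof Such lifts would give points of the projective plane over $\Z/p^2\Z$ that are collinear whenever their reductions are. In this plane two points distinct modulo $p$ lie on a unique line, and dually. After a projective transformation we may assume that the three coordinate points and $(1,1,1)$ lift to themselves. Then so does $(1,1,0)$. Thus, in affine coordinates, horizontal lines, vertical lines and lines of slope~$1$ lift to lines of the same kind.

Let $(s,0)$ lift to $(z_s,0)$, and put $z_p=0$. Then $(s,s)$ lifts to $(z_s,z_s)$ and $(0,s)$ lifts to $(0,z_s)$; in particular, $z_1=1$. For every term $s\ne1$, including $s=p$, the point $(s,s'')$ lifts to $(z_s,z_{s''})$. It lies on the line of slope $1$ through $(s',0)$, so $z_s=z_{s'}+z_{s''}$. By induction $z_s=s$ for all~$s$. For $s=p$ this is a contradiction.\bull

For $t\in\Fp$ let $[t]\in\{0,\dots,p-1\}$ be its lift, and use the same notation coordinatewise for vectors. Define $F:\Fp^3\to\Fp^J$ by
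$$
F_j(u)=\frac{[j\cdot u]-[j]\cdot[u]}{p}\pmod p.
$$
Call a pair $(a,\lambda)$ {\it admissible} if $a\ne0$, the vector $\lambda\in\Fp^J$ is supported on~$J_a$, and $\sum_j\lambda_jj=0$. We regard $\lambda$ as a linear form on~$\Fp^J$. For $j\in J_a$ we have $F_j(u+a)-F_j(u)-F_j(a)=j\cdot c$, where $c=([u]+[a]-[u+a])/p$. Hence every admissible pair satisfies
\begin{equation}\label{carry}
\lambda\bigl(F(u+a)-F(u)\bigr)=\lambda F(a),\qquad u\in\Fp^3.
\end{equation}

We claim that no linear map $M:\Fp^3\to\Fp^J$ satisfies $\lambda M(a)=\lambda F(a)$ for all admissible pairs. Suppose that $M$ does, and write $M_j(u)=m_j\cdot u$. For each $a\ne0$, the numbers $M_j(a)-F_j(a)$, $j\in J_a$, satisfy all linear relations that hold between the vectors of~$J_a$. So they equal $j\cdot b$ for some $b\in\Fp^3$. Then $j'=[j]+pm_j$ and $a'=[a]-pb$ satisfy $j'\cdot a'=0$ modulo $p^2$ for all $j\in J_a$, contrary to Lemma~\ref{staudt}.

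Choose a minimal inconsistent subsystem of these linear equations for~$M$, say the one given by $(a_0,\lambda_0),\dots,(a_k,\lambda_k)$. Let $M_0$ solve the equations with $i\ge1$, and put $F'=F-M_0$. By~\eqref{carry}, the function $\lambda_i(F'(u+a_i)-F'(u))$ is zero for $i\ge1$ and is a nonzero constant for $i=0$. By inconsistency, every linear $M$ with $\lambda_iM(a_i)=0$ for all $i\ge1$ also satisfies $\lambda_0M(a_0)=0$.

Let $G=\Fp^3\oplus\Fp^J$, and let $\Delta$ be generated by $\wh G$ and the permutation $f:(u,v)\mapsto(u,v+F'(u))$. The basic sets of $\Delta$ inside $\Fp^J$ are singletons, and each basic set lies in a coset of~$\Fp^J$. For $i\ge1$ the basic set of $(a_i,0)$ lies in $\{a_i\}\times\ker\lambda_i$. So a linear map that preserves all basic sets has the form $(u,v)\mapsto(u,v+Mu)$ with $\lambda_iM(a_i)=0$ for $i\ge1$. It therefore takes $(a_0,0)$ into $\{a_0\}\times\ker\lambda_0$. On the other hand, the basic set of $(a_0,0)$ contains $f(a_0,0)-f(0,0)$, which is not in $\{a_0\}\times\ker\lambda_0$.

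Thus the S-ring of $\Delta$ is schurian but not cyclotomic, and the rank of $G$ is at most $4r+6\le8\log_2p+6$. To obtain an example in any larger rank, take the direct product of $\Delta$ with a regular elementary abelian group.\bull

\end{document}
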